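\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf Obstructions to short star-products}\\

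{\small
\begin{quote}
\noindent{\em Abstract.}
A conjecture recorded by Etingof and Stryker, originating in work of Beem, Peelaers, and Rastelli, asserts that every even quantization of a hyperk\"ahler cone admits an even short star-product. We show that it fails on a Zariski dense set of even quantizations of the nilpotent cone of every simple Lie algebra of rank at least two. We also find an obstruction to nondegenerate twisted traces, and we determine which gradings of a type A Kleinian singularity allow a short star-product. This yields conical symplectic singularities with no short star-product of any kind.
\end{quote}}

\section{Introduction}
A quantization of a conical symplectic singularity $X$ is a filtered algebra whose associated graded algebra is the coordinate ring of $X$. To turn it into a star-product, one must identify the two as vector spaces, and there are infinitely many ways to do so. Beem, Peelaers, and Rastelli \cite{BPR} discovered that a 3-dimensional $N=4$ superconformal field theory selects an identification with a remarkable property: the product of elements of degrees $i$ and $j$ has no terms of degree less than $|i-j|$. Such a star-product is called {\bf short}. Following an idea of Kontsevich, Etingof and Stryker \cite{ES} showed that nondegenerate short star-products correspond to nondegenerate {\bf twisted traces} on the quantization.

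Shortness is a heavily overdetermined condition, but it has been satisfied in many examples. These include quotient singularities and minimal nilpotent orbits \cite{BPR,ES}, Kleinian singularities of type A \cite{EKRS}, very general quantizations of nilpotent cones \cite[Section 4]{ES}, and Higgs branches of good or ugly gauge theories with flat moment map \cite{GHRWZ}. The following conjecture is stated in the introduction of \cite{ES}, where it is attributed to \cite{BPR}. The terminology is reviewed in Section \ref{sec:short}.

\begin{conjecture}\label{conj}
Every even quantization of a hyperk\"ahler cone admits an even short star-product.
\end{conjecture}

If we drop evenness, a more basic problem remains. Its first half is raised in the introduction of \cite{ES}, and its second half is posed by Gaiotto, Hilburn, Redondo-Yuste, Webster, and Zhou \cite[Section 1]{GHRWZ}.

\begin{question}\label{question}
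Does every conical symplectic singularity carry a short star-product? Does it carry a nondegenerate twisted trace?
\end{question}

We will disprove the conjecture and give negative answers to both halves of the question. Our first result concerns hyperk\"ahler cones with their usual gradings.

\begin{theorem}\label{intro-nil}
For the nilpotent cone of any simple Lie algebra of rank at least two, the counterexamples to Conjecture \ref{conj} are Zariski dense among the even quantizations {\em (Theorem \ref{dense})}. The Kleinian singularity of type $E_8$ has an even quantization with no nondegenerate twisted trace for any twist {\em (Theorem \ref{E8})}.
\end{theorem}

The counterexamples on the nilpotent cone are simple algebras, so they cannot be explained by the presence of ideals. The smallest is the quotient of $U\mathfrak{sl}_3$ with infinitesimal character $\sqrt{7/3}\,\rho$ (Example \ref{sl3}).

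Our second result applies to all quantizations of $X$ at once. We call $X$ {\bf balanced} if, for every function of degree two, the associated Hamiltonian vector field has trace zero on each graded piece of the coordinate ring.

\begin{theorem}\label{intro-bal}
If some quantization of $X$ has a nondegenerate twisted trace, then $X$ is balanced {\em (Theorem \ref{balanced})}. Modifying a balanced grading by a nontrivial Hamiltonian cocharacter always destroys this property {\em (Proposition \ref{regrade})}.
\end{theorem}

Theorem \ref{intro-bal} leaves open the possibility of degenerate short star-products, which need not come from twisted traces. We settle this for the surface $X_{p,q}$ defined by the equation $xy=z^n$, where $x$, $y$, and $z$ have degrees $p$, $q$, and $2$, and $p+q=2n$.

\begin{theorem}\label{intro-A}
Let $1\le p\le q$. If $p=q$ or $p=2$, then every quantization of $X_{p,q}$ admits a short star-product. In all other cases, no quantization of $X_{p,q}$ admits one {\em (Theorems \ref{none} and \ref{exists})}.
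\end{theorem}

For example, the surface $xy=z^5$ with degrees $(4,6,2)$ has no short star-product at all. When $p=2<q$, short star-products exist, but all of them are degenerate.

In the proof of Theorem \ref{intro-bal}, we move the twist by inserting an element of degree two into the trace. This is the mechanism that makes the graded traces of Kamnitzer, McBreen, and Proudfoot into a D-module \cite[Section 3.3]{KMP}; see also \cite[Section 2.1]{GHRWZ}. For the nilpotent cone, we move the twist along a curve in the group, and the obstructions appear as Taylor coefficients of a character.

\begin{remark}
The authors of \cite{BPR} are more cautious than Conjecture \ref{conj}: they leave open whether their conditions can be met for a given quantization. Their numbered conjecture concerns the uniqueness of unitary solutions, and we do not address it.
\end{remark}

\begin{remark}
As in \cite{ES}, we regard the grading as part of the data of $X$, and we require twists to preserve the filtration. The gradings for which we exclude {\em all} quantizations are not the hyperk\"ahler ones. Thus twisted traces can tell a hyperk\"ahler cone apart from a cone that is only complex symplectic (Remark \ref{hk}), which bears on another question of \cite{GHRWZ}. We do not decide whether every hyperk\"ahler cone, with its hyperk\"ahler grading, has at least one quantization with a nondegenerate twisted trace.
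\end{remark}

\section{Short star-products}\label{sec:short}
By a {\bf conical symplectic singularity} we mean an affine variety $X$ over $\C$ with symplectic singularities, together with a grading $A=\bigoplus_{k\ge0}A_k$ of its coordinate ring such that $A_0=\C$ and the Poisson bracket has degree $-2$.

\subsection{Quantizations and twisted traces}
We follow the conventions of \cite[Sections 2 and 3]{ES}. A {\bf quantization} of $X$ is a filtered algebra $\cA=\bigcup_{k\geq 0} F_k$ with a filtered involution $s$ and an isomorphism $\gr\cA\cong A$, under which $s$ acts on $A_k$ by $(-1)^k$ and the commutator induces the Poisson bracket. It is {\bf even} if it has a filtered antiautomorphism that squares to $s$ and acts on $A_k$ by $(\sqrt{-1})^k$.

A {\bf star-product} is an associative product $a*b=\sum_{j\ge0}C_j(a,b)$ on $A$, where $C_j$ is bilinear of degree $-2j$, and
$$C_0(a,b)=ab,\qquad C_1(a,b)-C_1(b,a)=\{a,b\}.$$
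It makes $A$ into a quantization, and we say that $\cA$ {\bf admits} $*$ if it is isomorphic to this quantization. The star-product is {\bf even} if $C_j(a,b)=(-1)^jC_j(b,a)$ for all $j$, and it is {\bf short} if
$$A_i*A_j\subset\bigoplus_{k\ge|i-j|}A_k$$
for all $i$ and $j$. Let $\CT:A\to A_0=\C$ be the projection. If $*$ is short, then the spaces $A_k$ are mutually orthogonal for the form $\CT(a*b)$. We call $*$ {\bf nondegenerate} if this form is nondegenerate on each of them.

Let $g$ be a filtered automorphism of $\cA$. A {\bf $g$-twisted trace} is a linear map $T:\cA\to\C$ with $T(ab)=T(b\,g(a))$ for all $a,b\in\cA$. It is {\bf nondegenerate} if the form $T(ab)$ is nondegenerate on every $F_k$. The constant term of a nondegenerate short star-product is a nondegenerate twisted trace, and every $s$-invariant nondegenerate twisted trace with $T(1)=1$ arises in this way \cite[Proposition 3.3]{ES}.

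\subsection{The dual filtration}
To treat degenerate star-products, we replace the single functional $T$ with a filtered space of functionals. A {\bf dual filtration} for $\cA$ is a chain $B_0\subset B_1\subset\cdots$ of $s$-stable subspaces of $\cA^*$ with the following properties:
\begin{itemize}
\item[(D1)] The restriction map $B_k\to F_k^*$ is bijective for all $k$.
\item[(D2)] If $\phi\in B_k$ and $f\in F_i$, then $a\mapsto\phi(fa)$ and $a\mapsto\phi(af)$ lie in $B_{k+i}$.
\end{itemize}
We put $F_k=0$ and $B_k=0$ for $k<0$.

\begin{lemma}\label{dual}
A quantization admits a short star-product if and only if it has a dual filtration.
\end{lemma}

\begin{proof}
Given a short star-product, let $B_k$ be the annihilator of $\bigoplus_{j>k}A_j$. Then (D1) is clear, and (D2) follows from shortness.

Conversely, suppose that we have a dual filtration. By (D1), $\cA=F_{k-1}\oplus B_{k-1}^\perp$, so $\cA_k:=F_k\cap B_{k-1}^\perp$ projects isomorphically onto $A_k$. Since $\cA_k$ is $s$-stable, $s$ acts on it by $(-1)^k$. Transporting the product of $\cA=\bigoplus\cA_k$ to $A$ therefore gives a star-product. The inclusion $\bigoplus_{k\ge j}\cA_k\subset B_{j-1}^\perp$ is an equality, because both sides are complements to $F_{j-1}$. By (D2), both $\cA_i\cA_j$ and $\cA_j\cA_i$ lie in $B_{j-i-1}^\perp=\bigoplus_{k\ge j-i}\cA_k$, so the star-product is short.
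\end{proof}

\section{The nilpotent cone}
In this section we disprove Conjecture \ref{conj}. Let $\fg$ be a simple Lie algebra of rank at least two, with Cartan subalgebra $\fh$, Weyl group $W$, and Weyl vector $\rho$. Let $X\subset\fg^*$ be the nilpotent cone, graded so that $A_2=\fg$. This is a hyperk\"ahler cone \cite[Section 2.5]{ES}.

\subsection{The invariant trace}
For $\la\in\fh^*$, let $\cA_\la$ be the quotient of $U\fg$ by the central character of the Verma module with highest weight $\la-\rho$. These algebras are the quantizations of $X$, and $\cA_\la$ is even if and only if $-\la\in W\la$ \cite[Section 2.4]{ES}. Let $w_0\in W$ be the longest element, and let
$$\fe:=\{\la\in\fh^*\mid w_0\la=-\la\}.$$
This subspace contains $\rho$. A real weight $\mu$ with $-\mu\in W\mu$ has its dominant representative in $\fe$. The $(-1)$-eigenspace of any element of $W$ is the Zariski closure of its real points, so it lies in $W\fe$. The even quantizations are therefore exactly the algebras $\cA_\la$ with $\la\in\fe$.

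We call $\la$ {\bf nonintegral} if $\langle\la,\alpha^\vee\rangle\notin\Z$ for every root $\alpha$. In this case, each Verma module over $\cA_\la$ is irreducible and faithful \cite[7.6.24 and 8.4.3]{Dix}. Every primitive ideal is the annihilator of a simple highest weight module \cite{Duf}, so $\cA_\la$ is simple.

The only $\fg$-invariant functions on $X$ are the constants \cite{Kos}. Thus there is a unique $\fg$-invariant functional $T_\la:\cA_\la\to\C$ with $T_\la(1)=1$. It is computed by projecting $U\fg$ equivariantly onto its centre and applying the central character. In particular, its value on a fixed element of $U\fg$ is a polynomial in $\la$. Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple for the highest root $\theta$, and define
$$P_k(\la):=\frac{T_\la(e^kf^k)}{(k!)^2}.$$

The link between the invariant trace and star-products on nilpotent orbits goes back to Brylinski \cite{Bry}. We need the following form of it, in which the star-product is not assumed to be nondegenerate.

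\begin{lemma}\label{necessary}
If $\la$ is nonintegral and $\cA_\la$ admits an even short star-product, then $P_k(\la)\ne0$ for all $k$.
\end{lemma}

\begin{proof}
The ring $A$ is concentrated in even degrees. For $a,b\in A_{2j}$, evenness gives
$$\CT(a*b)=C_{2j}(a,b)=C_{2j}(b,a)=\CT(b*a).$$
For homogeneous elements of different degrees, both constant terms vanish. Thus $\CT$ is a trace, so it is $\fg$-invariant and equal to $T_\la$.

The radical of the form $T_\la(ab)$ is a proper two-sided ideal, so it is zero. Since the graded pieces are mutually orthogonal, the form is nondegenerate on each of them, and hence on $F_{2k}$. The element $e^k\in F_{2k}$ is nonzero because $A$ is a domain, and it is orthogonal to every weight space except that of weight $-k\theta$. This weight space of $F_{2k}$ is spanned by $f^k$, so $T_\la(e^kf^k)\ne0$.
\end{proof}

\subsection{A generating function}
We next compute the polynomials $P_k$ on the line $\C\rho$. Every positive root $\alpha\ne\theta$ has $\alpha(h)\in\{0,1\}$. Those with $\alpha(h)=1$ come in pairs $\{\alpha,\theta-\alpha\}$, and there is at least one pair because the rank is at least two. Let $N-1$ be the number of pairs, so that $N\ge2$.

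Put $z:=2\cosh u-2$. For any $b\in\C$, the classical identity $\cosh(bu)={}_2F_1(b,-b;\frac12;-\frac z4)$ near $u=0$ reads
\begin{equation}\label{cosh}
2\cosh(bu)-2=\sum_{r\ge1}\frac{2z^r}{(2r)!}\prod_{i=0}^{r-1}(b^2-i^2).
\end{equation}
We may therefore define polynomials $c_r(a)$ by
$$w:=2\cosh(au)-2\qquad\text{and}\qquad w^N=\sum_{r\ge N}c_r(a)z^r.$$

\begin{proposition}\label{formula}
For all $a\in\C$ and $k\ge0$, we have
$$Na^{2N}P_k(a\rho)=(k+N)\,c_{k+N}(a).$$
\end{proposition}

\begin{proof}
Both sides are polynomials in $a$, so we may assume that $a$ is a positive integer. Let $V$ be the irreducible representation with highest weight $(a-1)\rho$. By uniqueness, $T_{a\rho}=\tr_V/\dim V$.

The elements $\exp(e)\exp(zf)$ and $\exp(uh)$ of $SL_2$ both have trace $2+z$ in the defining representation, so they have the same trace on $V$. Since $\tr_V(e^if^j)=0$ for $i\ne j$, we obtain
$$\sum_kP_k(a\rho)z^k=\frac{\tr_V\exp(uh)}{\dim V}.$$
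By the Weyl character and denominator formulas, the character of $V$ is the product over positive roots of $\sinh(a\alpha/2)/\sinh(\alpha/2)$. The right-hand side is thus equal to
$$\frac{\sinh(au)}{a\sinh u}\left(\frac{\sinh(au/2)}{a\sinh(u/2)}\right)^{2N-2}
=\frac{1}{a^{2N}}\,\frac{dw}{dz}\left(\frac wz\right)^{N-1}
=\frac{z^{1-N}}{Na^{2N}}\,\frac{d(w^N)}{dz}.$$
The result follows by comparing coefficients of $z^k$.
\end{proof}

\begin{example}\label{sl3}
Let $\fg=\mathfrak{sl}_3$. Then $N=2$ and $w^2=(2\cosh(2au)-2)-4w$. Equation \eqref{cosh} gives $c_4(a)=a^4(a^2-1)(3a^2-7)/240$, so
$$T_{a\rho}(e^2f^2)=\frac{(a^2-1)(3a^2-7)}{30}.$$
At $a=2$ this is $4/8$, the normalized trace of $e^2f^2$ on the adjoint representation. At $a=\sqrt{7/3}$ it vanishes, and $a\rho$ is a nonintegral element of $\fe$. By Lemma \ref{necessary}, this is a counterexample to Conjecture \ref{conj}.
\end{example}

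\subsection{Density of the counterexamples}
Some zeros of $P_k$ are accounted for by ideals, and these are of no use to us. The following lemma produces infinitely many others.

\begin{lemma}\label{zeros}
For every $\epsilon>0$, there exist $r\geq N$ and $a\in\C$ such that $0<|a-2|<\epsilon$ and $c_r(a)=0$, with $c_r$ not identically zero.
\end{lemma}

\begin{proof}
Let $\kappa_r:=2(-1)^{r-1}((r-1)!)^2/(2r)!$. The coefficient of $z^r$ in Equation \eqref{cosh}, divided by $\kappa_r$, is
$$b^2\prod_{i=1}^{r-1}\left(1-\frac{b^2}{i^2}\right).$$
As $r\to\infty$, this converges locally uniformly to $b\sin(\pi b)/\pi$. Choose constants $\gamma_j$ such that $(2\cosh v-2)^N=\sum_{j=0}^N2\gamma_j\cosh(jv)$. Then $c_r(a)/\kappa_r$ converges locally uniformly to
$$\sum_{j=1}^N\gamma_j\,\frac{ja\sin(\pi ja)}{\pi}=-\frac{a}{2\pi^2}\,\frac{d}{da}\big(2\cos(\pi a)-2\big)^N.$$
This function has a zero of order $2N-1\ge3$ at $a=2$. By Hurwitz's theorem, for all sufficiently large $r$, the polynomial $c_r$ has at least three zeros in the disk $|a-2|<\epsilon$, counted with multiplicity.

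It remains to show that $c_r'(2)\ne0$ for infinitely many $r$, since then at most one of these zeros is at the centre of the disk. Differentiating $w^N$ with respect to $a$, we find that
$$\sum_rc_r'(2)z^r=2Nu\sinh(2u)\big(2\cosh(2u)-2\big)^{N-1}$$
near $u=0$. If the left-hand side were a polynomial in $z$, the right-hand side would be periodic in $u$ with period $2\pi\sqrt{-1}$. The factor of $u$ makes this impossible.
\end{proof}

\begin{theorem}\label{dense}
The set of $\la\in\fe$ such that $\cA_\la$ is simple and admits no even short star-product is Zariski dense in $\fe$.
\end{theorem}

\begin{proof}
Let $Z\subset\fe$ be the Zariski closure of this set. If $a\ne2$ is sufficiently close to $2$, then $a\rho$ is nonintegral. By Proposition \ref{formula} and Lemma \ref{zeros}, there are therefore infinitely many nonintegral points on the line $\C\rho$, each of which is a zero of some $P_k$ that does not vanish on the whole line.

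Given such a point, let $H$ be an irreducible component of $\{P_k=0\}\subset\fe$ passing through it. Then $H$ is not contained in any of the countably many hyperplanes $\langle\la,\alpha^\vee\rangle=m$ with $m\in\Z$. Since $\C$ is uncountable, the nonintegral points are Zariski dense in $H$. By Lemma \ref{necessary}, $H\subset Z$.

Each such $H$ meets $\C\rho$ in a finite set, so $Z$ contains infinitely many distinct irreducible hypersurfaces of $\fe$. It follows that $Z=\fe$.
\end{proof}

\begin{remark}
Evenness of the star-product was used only to show that $\CT$ is $\fg$-invariant, so the same quantizations admit no $\fg$-invariant short star-product. In the other direction, $T_\la$ is nondegenerate for $\la$ outside of a countable union of hypersurfaces in $\fh^*$ \cite[Section 4]{ES}. When $-1\in W$, we have $\fe=\fh^*$, and Theorem \ref{dense} shows that this union cannot be replaced by a finite one, even if degenerate even short star-products are allowed.
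\end{remark}

\section{Arbitrary twists}
We now return to an arbitrary conical symplectic singularity $X$, and we look for obstructions that apply to every twist.

\subsection{Balanced gradings}
Recall that $X$ is balanced if $\tr\big(\{\xi,\cdot\}|_{A_k}\big)=0$ for all $\xi\in A_2$ and all $k$.

\begin{theorem}\label{balanced}
If some quantization of $X$ has a nondegenerate twisted trace, then $X$ is balanced.
\end{theorem}

\begin{proof}
Let $T$ be a nondegenerate $g$-twisted trace on $\cA$, and let $\hat\xi\in F_2$ be a lift of $\xi\in A_2$. Extend scalars to $R:=\C[\epsilon]/(\epsilon^2)$, and put
$$u:=1+\epsilon\hat\xi,\qquad T'(a):=T(au),\qquad g'(a):=u\,g(a)\,u^{-1}.$$
Since $[F_2,F_k]\subset F_k$, the automorphism $g'=(1+\epsilon\ad\hat\xi)\circ g$ preserves $R\otimes F_k$. We have
$$T'(ab)=T(abu)=T\big(bu\,g(a)\big)=T'\big(b\,g'(a)\big),$$
so $T'$ is a $g'$-twisted trace.

Choose a basis of $F_k$. Let $M$ be the matrix of the form $T'(ab)$, and let $G$ be the matrix of $g'$. The last equation says that $M^t=MG$. The matrix $M$ is invertible, because it is invertible modulo $\epsilon$. Therefore
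$$1=\det G=\Big(1+\epsilon\tr\big(\ad\hat\xi|_{F_k}\big)\Big)\det\big(g|_{F_k}\big).$$
Thus $\ad\hat\xi$ has trace zero on every $F_k$, and hence on $A_k=F_k/F_{k-1}$.
\end{proof}

Suppose that $\beta\in A_2$ and that $\{\beta,\cdot\}$ is nonzero and diagonalizable with integer eigenvalues. Let $A_{k,\mu}\subset A_k$ be the eigenspace with eigenvalue $\mu$, and assume that $k+\mu>0$ whenever $k>0$ and $A_{k,\mu}\ne0$. Placing $A_{k,\mu}$ in degree $k+\mu$ defines a new conical symplectic singularity $X^\beta$, which we call a {\bf regrading} of $X$. The element $\beta$ still has degree two.

\begin{proposition}\label{regrade}
If $\{\beta,\cdot\}$ has trace zero on every $A_k$, then $X^\beta$ is not balanced. In particular, no quantization of $X^\beta$ has a nondegenerate twisted trace.
\end{proposition}

\begin{proof}
Consider the function
$$H(v):=\sum_{k,\mu}\dim A_{k,\mu}\;\exp(-k-v\mu).$$
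The ring $A$ is generated by finitely many bihomogeneous elements, and $k+v\mu$ is positive on each of them for all $v$ in a neighborhood of $[0,1]$. The series therefore converges on such a neighborhood and may be differentiated term by term. Since some nonzero $\mu$ occurs, $H$ is strictly convex. Our hypothesis gives $H'(0)=0$. If $X^\beta$ were balanced, grouping the terms according to $k+\mu$ would give $H'(1)=0$, which is impossible. The last statement follows from Theorem \ref{balanced}.
\end{proof}

\begin{example}\label{Xpq}
Let $1\le p\le q$ be integers with $p+q=2n$. Let $X_{p,q}$ be the spectrum of $\C[x,y,z]/(xy-z^n)$, with $x$, $y$, and $z$ in degrees $p$, $q$, and $2$, and with
$$\{z,x\}=x,\qquad\{z,y\}=-y,\qquad\{y,x\}=nz^{n-1}.$$
Then $X_{n,n}$ is $\C^2/(\Z/n)$ with its usual grading. Exchanging $x$ and $y$ shows that the eigenvalues of $\{z,\cdot\}$ on each of its graded pieces are symmetric about zero. If $p<q$, then $X_{p,q}$ is the regrading of $X_{n,n}$ by $\beta=(p-n)z$, so none of its quantizations has a nondegenerate twisted trace.
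\end{example}

\begin{remark}\label{hk}
Suppose that $X$ is a hyperk\"ahler cone and that $\beta$ comes from a circle of hyperk\"ahler isometries. The element of $SU(2)$ that reverses the complex structure commutes with this circle, so it gives an antilinear bijection from $A_{k,\mu}$ to $A_{k,-\mu}$. Proposition \ref{regrade} therefore applies to every such regrading. The convexity argument is an elementary form of the volume minimization principle of Martelli, Sparks, and Yau \cite{MSY}. See \cite{XZ,Oda} for the role of that principle in constructing hyperk\"ahler cone structures on symplectic singularities.
\end{remark}

\subsection{The Kleinian singularity of type $E_8$}
Even for a hyperk\"ahler grading, an individual quantization may have no nondegenerate twisted trace. Degenerate traces on Kleinian singularities of type A were studied by Friedman and Webster \cite{FW}. In that setting one can vary the twist in a torus, whereas in type $E_8$ there is no such freedom.

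\begin{theorem}\label{E8}
The Kleinian singularity of type $E_8$ has an even quantization with no nondegenerate twisted trace for any twist.
\end{theorem}

\begin{proof}
We have $A=\C[x,y,z]/(x^2+y^3+z^5)$, with generators in degrees $30$, $20$, and $12$. Every quantization is even, because $-1$ lies in the Weyl group of type $E_8$ \cite[Section 2.4]{ES}, and the involution $s$ is trivial.

We first show that the only possible twist is the identity. A graded automorphism of $A$ scales $x$, $y$, and $z$, and the defining equation forces the scalars to be $t^{15}$, $t^{10}$, and $t^6$ for some $t$. Since $\{y,z\}$ is a nonzero multiple of $x$, the automorphism is Poisson only if $t=1$. A filtered automorphism that commutes with $s$ is determined by its associated graded map \cite[Section 2.4]{ES}, so it is trivial.

Next, consider the affine $E_8$ quiver, with extending vertex $0$, simple roots $\alpha_0,\ldots,\alpha_8$, and minimal positive imaginary root $\delta$. Let $\nu$ be the parameter with $\nu\cdot\delta=1$ and $\nu\cdot\alpha_i=1$ for $1\le i\le8$, and let $\Pi^\nu$ be the deformed preprojective algebra. The corner $\cA:=e_0\Pi^\nu e_0$ at the extending vertex is a quantization of $A$, for a suitable normalization of the bracket \cite{CBH}.

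A positive root that is orthogonal to $\nu$, and is not a sum of two or more such roots, is the dimension vector of a simple $\Pi^\nu$-module \cite[Theorem 1.2]{CB}. Every positive root orthogonal to $\nu$ involves $\alpha_0$. The eight roots $\delta-\alpha_i$ with $1\le i\le 8$ are orthogonal to $\nu$ and contain $\alpha_0$ with coefficient one, so they give eight pairwise non-isomorphic simple modules. Multiplying these by $e_0$, we obtain eight distinct algebra homomorphisms $\cA\to\C$. They are linearly independent traces.

On the other hand, $\gr[\cA,\cA]$ contains $\{A,A\}$, which has codimension eight in $A$ \cite{AL}. Thus our homomorphisms span the space of traces. For any trace $T$, the form $T(ab)$ therefore has rank at most eight, so it is degenerate on $F_k$ for large $k$.
\end{proof}

\section{Kleinian singularities of type A}
In this section we prove Theorem \ref{intro-A}. We keep the notation of Example \ref{Xpq}.

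\subsection{The quantizations}
The following description is standard when $p=q$. We check that it holds for every grading.

\begin{lemma}\label{gwa}
In any quantization $\cA$ of $X_{p,q}$, the functions $x$, $y$, and $z$ lift to $s$-eigenvectors satisfying
$$[z,x]=x,\qquad[z,y]=-y,\qquad xy=P(z),\qquad yx=P(z+1)$$
for some monic polynomial $P$ of degree $n$.
\end{lemma}

\begin{proof}
Lift $z$ to an $s$-invariant element of $F_2$. Passing to the associated graded algebra, we see that $1$ is a simple eigenvalue of $\ad z$ on $F_p$, and that $-1$ is a simple eigenvalue on $F_q$. The corresponding eigenlines are $s$-stable, and they contain lifts of $x$ and $y$. The elements $x^jz^i$ and $y^{j+1}z^i$ with $i,j\ge0$ form a basis of $\cA$, so the centralizer of $z$ is $\C[z]$. Hence $xy=P(z)$, where $P$ has leading term $z^n$. Finally, $xyx=P(z)x=xP(z+1)$, and $\cA$ is a domain.
\end{proof}

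Let $\cA^\mu$ be the $\mu$-eigenspace of $\ad z$, which we call the space of {\bf weight} $\mu$. For $j\ge0$, we have $\cA^j=x^j\C[z]$ and $\cA^{-j}=y^j\C[z]$. The weights of $F_k$ are the integers in the interval $[-k/q,\,k/p]$.

\subsection{Nonexistence}
Assume that $p<q$ and $p\ne2$, and suppose that $\cA$ has a dual filtration. Let $B:=\bigcup_k B_k$. We will repeatedly use the following consequence of (D1):
\begin{equation}\label{principle}
\text{an element of $B_k$ that vanishes on $F_k$ is zero.}
\end{equation}

\begin{lemma}\label{bounded}
Every $\phi\in B$ vanishes on $\cA^\mu$ for all sufficiently large $\mu$.
\end{lemma}

\begin{proof}
We may assume that $\phi\in B_l$ is an $s$-eigenvector.

Suppose first that $p\ge3$. If $p$ is even, let $S_k$ be the set of weights of $F_k$. If $p$ is odd, then so is $q$, and $s$ acts on $\cA^\mu$ by $(-1)^\mu$. In that case $\phi$ vanishes on all weights of one parity, and we let $S_k$ be the set of weights of $F_k$ of the other parity. In both cases, the functional
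$$\psi:=\phi\circ\prod_{\mu\in S_k}(\ad z-\mu)$$
vanishes on $F_k$, and it lies in $B_{l+2|S_k|}$ by (D2). We have $2|S_k|\le ck+2$, where
$$c=\frac2p+\frac2q\le\frac56\quad\text{if $p$ is even},\qquad c=\frac1p+\frac1q\le\frac8{15}\quad\text{if $p$ is odd}.$$
For large $k$ we therefore have $\psi\in B_k$, and \eqref{principle} gives $\psi=0$. This means that $\phi$ vanishes on $\cA^\mu$ for all $\mu\notin S_k$.

Now suppose that $p=1$, so that $q=2n-1>n$. We have
$$(\ad x)(x)=(\ad x)^2(z)=(\ad x)^{n+1}(y)=0.$$
The numbers $0$, $1$, and $n$ are at most $n/q$ times the degrees of $x$, $z$, and $y$, respectively. By the Leibniz rule, $(\ad x)^j$ annihilates $F_k$ when $j=\lfloor nk/q\rfloor+1$. The functional $\phi\circ(\ad x)^j$ lies in $B_{l+j}$, and $l+j\le k$ for large $k$, so it is zero by \eqref{principle}. Finally, the formula
$$[x,x^\mu f(z)]=x^{\mu+1}\big(f(z)-f(z+1)\big)$$
shows that $\ad x$ maps $\cA^\mu$ onto $\cA^{\mu+1}$ for $\mu\ge0$. Thus $\phi$ vanishes on $\cA^\mu$ for all $\mu\ge j$.
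\end{proof}

\begin{lemma}\label{nilpotent}
Every $\phi\in B$ vanishes on $x^j\cA+\cA x^j$ for all sufficiently large $j$.
\end{lemma}

\begin{proof}
Let $\phi\in B_l$. By Lemma \ref{bounded}, there is an integer $m$ such that $\phi$ vanishes on all weights greater than $m$. The functionals $a\mapsto\phi(x^ja)$ and $a\mapsto\phi(ax^j)$ lie in $B_{l+pj}$, and they vanish on all weights greater than $m-j$. Every weight of $F_{l+pj}$ is at least $-(l+pj)/q$. Since $p<q$, this exceeds $m-j$ when $j$ is large. Both functionals are then zero by \eqref{principle}.
\end{proof}

\begin{theorem}\label{none}
If $p<q$ and $p\ne2$, then no quantization of $X_{p,q}$ admits a short star-product.
\end{theorem}

\begin{proof}
By Lemma \ref{dual}, it is enough to derive a contradiction from the existence of a dual filtration. Choose a positive integer $b$ that is greater than $|\alpha-\alpha'|$ for any two roots $\alpha$ and $\alpha'$ of $P$. For $j\ge1$, put
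$$Q_1(z):=\prod_{i=0}^{j-1}P(z-b-i)\qquad\text{and}\qquad Q_2(z):=\prod_{i=1}^jP(z+i).$$
The relations of Lemma \ref{gwa} give $x^jy^{j+b}=y^bQ_1(z)$ and $y^jx^j=Q_2(z)$. By our choice of $b$, the polynomials $Q_1$ and $Q_2$ have no common root, so $Q_1R_1+R_2Q_2=1$ for some $R_1,R_2\in\C[z]$. Then
$$y^b=x^j\,y^{j+b}R_1(z)+y^bR_2(z)\,y^j\,x^j\in x^j\cA+\cA x^j.$$
This holds for every $j$, so Lemma \ref{nilpotent} implies that every element of $B$ vanishes on $y^b$. Since $y^b\ne0$, this contradicts (D1).
\end{proof}

\subsection{Existence}
We now construct dual filtrations in the remaining cases. After adding a constant to $z$, we may assume that $P(0)=0$ and that no root of $P$ has positive real part. Then $\cA$ acts on $\C[t]$ by the formulas
$$x\cdot t^b=t^{b+1},\qquad z\cdot t^b=b\,t^b,\qquad y\cdot t^b=P(b)\,t^{b-1},$$
and $y^j\cdot t^b\ne0$ if and only if $b\ge j$. The case $p=q$ of the following theorem belongs to the setting of \cite{EKRS}, and we include it for completeness. The new case is $p=2<q$.

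\begin{theorem}\label{exists}
If $p=q$ or $p=2$, then every quantization of $X_{p,q}$ admits a short star-product.
\end{theorem}

\begin{proof}
By Lemma \ref{dual}, we need to find a dual filtration. It is enough to check (D2) for the generators $x$, $y$, and $z$.

Suppose that $p=q=n$. For $a,b\ge0$, let $\psi_{a,b}(f)$ be the coefficient of $t^a$ in $f\cdot t^b$. This functional is an $s$-eigenvector. Let $B_k$ be spanned by those $\psi_{a,b}$ with
$$n|a-b|+2\min(a,b)\le k.$$
On each weight space, these functionals are nonzero multiples of evaluations of a polynomial in $z$ at distinct points, and their number is the dimension of that weight space of $F_k$. This proves (D1). Multiplication by $z$ on either side rescales $\psi_{a,b}$. Multiplication by $x$ or $y$ either kills it or, up to a scalar, changes one index by $\pm1$. This changes $n|a-b|+2\min(a,b)$ by at most $n$, which proves (D2).

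Now suppose that $p=2<q$, and write $q=2r$, so that $r=n-1\ge2$. The involution $s$ is trivial, and $F_{2k+1}=F_{2k}$. Write $P(z)=z(z+c)Q(z)$, where $\operatorname{Re}c\ge0$ and $\deg Q=r-1$. Define a linear map $I:\C[t]\to\C$ by $I(t^m):=\Gamma(m+c+1)$. For $a,b\ge0$, put
$$\phi_{a,b}(f):=I\big(t^a\,(f\cdot t^b)\big)\qquad\text{and}\qquad d(a,b):=\max\Big(a,\;b+\frac{r-1}{r}\,a\Big).$$
Let $B_{2k}=B_{2k+1}$ be spanned by those $\phi_{a,b}$ with $d(a,b)\le k$.

We first prove (D2). We have
$$\phi_{a,b}(fx)=\phi_{a,b+1}(f),\qquad\phi_{a,b}(fz)=b\,\phi_{a,b}(f),\qquad\phi_{a,b}(fy)=P(b)\,\phi_{a,b-1}(f),$$
where the last expression is zero if $b=0$. We also have
$$\phi_{a,b}(xf)=\phi_{a+1,b}(f),\qquad\phi_{a,b}(zf)=\phi_{a+1,b}(f)-(a+c+1)\,\phi_{a,b}(f).$$
For left multiplication by $y$, note that for all $m\ge0$,
$$I\big(t^a\,(y\cdot t^m)\big)=\begin{cases}P(m)\,\Gamma(a+m+c)&\text{if $a\ge1$,}\\ m\,Q(m)\,\Gamma(m+c+1)&\text{if $a=0$.}\end{cases}$$
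Expand the polynomial factor in rising factorials of the argument of $\Gamma$. In both cases, this writes the right-hand side as a linear combination of the functions $\Gamma(a'+m+c+1)$ with $0\le a'\le a+r$, with coefficients independent of $m$. Hence $f\mapsto\phi_{a,b}(yf)$ is a combination of the functionals $\phi_{a',b}$ with $a'\le a+r$. The function $d$ is nondecreasing in each variable, and it grows by at most $1$ when either variable grows by $1$. Property (D2) follows.

To prove (D1), we use the basis of $\cA$ consisting of the elements
$$E_{\mu,b}:=x^\mu\prod_{i=0}^{b-1}(z-i)\quad(\mu,b\ge0),\qquad E_{-j,b}:=y^j\prod_{i=j}^{b-1}(z-i)\quad(1\le j\le b).$$
Their degrees are $2(\mu+b)$ and $2(b+(r-1)j)$, respectively. Thus $F_{2k}$ has a basis consisting of those $E_{\mu,b}$ with
$$0\le b\le k\quad\text{and}\quad-j_b\le\mu\le k-b,\qquad\text{where }\;j_b:=\min\Big(b,\Big\lfloor\frac{k-b}{r-1}\Big\rfloor\Big).$$
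On the other hand, $d(a,b)\le k$ if and only if $0\le b\le k$ and $0\le a\le k-b+j_b$. For each $b$, we therefore have as many functionals as basis elements.

The element $E_{\mu,b}$ kills $t^{b'}$ for $b'<b$, and it takes $t^b$ to a nonzero multiple of $t^{b+\mu}$. The matrix with entries $\phi_{a,b'}(E_{\mu,b})$ is thus block triangular. After rescaling columns, its $b^{\text{th}}$ diagonal block is
$$\big(\Gamma(\gamma+a+i)\big)_{0\le a,i\le k-b+j_b},\qquad\text{where }\;\gamma:=b-j_b+c+1.$$
Since $\operatorname{Re}\gamma>0$, we may divide row $a$ by $\Gamma(\gamma+a)$. The entry in column $i$ then becomes a monic polynomial of degree $i$ in $a$, so the determinant is a nonzero Vandermonde determinant. This proves (D1).
\end{proof}

\begin{remark}
When $p=2<q$, Example \ref{Xpq} shows that the star-products of Theorem \ref{exists} are degenerate. In particular, a short star-product need not force $X$ to be balanced. The functionals $\phi_{a,b}$ are nonzero on arbitrarily large weights, so the hypothesis $p\ne2$ cannot be removed from Lemma \ref{bounded}.
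\end{remark}

\end{document}
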